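\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}

\title{On Picard groups of blocks with normal defect groups
and abelian inertial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Livesey showed that the Morita auto-equivalences of a block with normal
abelian defect group and abelian inertial quotient all have linear source.
We give a short proof, based on a single congruence between two characters.
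The argument is the same for every prime and does not need the defect group
to be abelian.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\cO$ whose residue
field $k$ is algebraically closed of characteristic $p$ and whose field of
fractions $K$ has characteristic zero. Let $H$ be a finite group such that $K$
contains a root of unity of order $|H|$, and let $b$ be a block algebra of
$\cO H$. The isomorphism classes of invertible $b$-$b$-bimodules form the
Picard group $\Pic(b)$. We write $\cL(b)$ for the set of classes whose source,
as an $\cO(H\times H)$-module, is linear (that is, has $\cO$-rank one), and
$\cT(b)$ for the set of those whose source is trivial.

Livesey~\cite[Theorem 6.3]{li21} proved that $\Pic(b)=\cL(b)$ if $b$ has a
normal abelian defect group and an abelian inertial quotient. This extended
earlier work of Zhou (see~\cite[\S1]{li21}) and of Boltje, Kessar and
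Linckelmann~\cite[Proposition 4.3]{bkl20}. We reprove Livesey's result in the
following stronger form (see Theorem~\ref{thm:main}).

\begin{thm*}
If $b$ has a normal defect group and an abelian inertial quotient, then
$\Pic(b)=\cL(b)$.
\end{thm*}

The proof in~\cite{li21} combines perfect isometries, a reduction to blocks
with one simple module and a study of the automorphisms of their basic
algebras, with further calculations when $p=2$. Livesey and Marchi~\cite{lm20}
later used $\Ext^2$ between lattices to deal with any normal defect group $D$
and any inertial quotient, provided that $p$ is odd or that $D/[D,D]$ has no
direct factor $C_2$. Their theorem therefore leaves out part of Livesey's, for
instance the elementary abelian $2$-groups. Neither paper covers non-abelian
$2$-groups $D$ for which $D/[D,D]$ has a direct factor $C_2$.

We share with both papers the first step, which is to pass to a twisted group
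algebra $A=\cO_\alpha(D\rtimes L)$, and the last, which is to apply Weiss'
condition as in~\cite{bkl20,el20}. These two tools are stated in
\S\ref{sec:main}. Apart from them we use only textbook facts.

The work lies in checking the hypothesis of Weiss' condition, and here we argue
differently. Let $\zeta$ be a root of unity of order $p$. The character of the
$A$-module $\cO_\alpha L$ turns out to be congruent modulo $(\zeta-1)^2$ to an
\emph{irreducible} character of degree $|L|$. This property survives twisting
by an automorphism of $A$, and every irreducible character of degree $|L|$
vanishes outside $D$. It follows that $D$ acts on the twisted module by scalars
modulo $(\zeta-1)^2$, and hence by scalars. Congruences between characters and
between roots of unity already occur in~\cite[\S4]{li21}, where they are used
to control the direct factor $C_D(L)$ of $D$.

Throughout, algebra homomorphisms are $\cO$-linear and $J(R)$ is the Jacobson
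radical of a ring $R$. The character of an $A$-lattice is its trace function
$A\to\cO$. For a linear character $\lambda$ of a group, $\cO_\lambda$ is the
rank one lattice affording it. A bimodule for a group algebra $\cO G$ is viewed
as an $\cO(G\times G)$-module via $(x,y)m=xmy^{-1}$.

In \S\ref{sec:action} we choose a suitable linear character of $D$, and in
\S\ref{sec:char} we induce it to $A$ to obtain the congruence.
\S\ref{sec:aut} applies the congruence to automorphisms of $A$, and
\S\ref{sec:main} deduces the theorem.

\section{Abelian $p'$-groups acting on $p$-groups}\label{sec:action}

Until the end of \S\ref{sec:aut}, $D$ is a non-trivial finite $p$-group such
that $K$ contains a root of unity of order $|D|$, and $L$ is an abelian
$p'$-subgroup of $\Aut(D)$. We fix $\zeta\in\cO^\times$ of order $p$.

The next lemma is the usual construction of a regular orbit of an abelian
group. A similar character is used for another purpose in~\cite[\S3]{lm20b}.

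\begin{lem}\label{lem:regular}
There is a homomorphism $\lambda:D\to\langle\zeta\rangle$ such that the
characters $\lambda\circ l$, for $l\in L$, are pairwise distinct and have
trivial product.
\end{lem}

\begin{proof}
Being a $p'$-group, $L$ acts faithfully on the Frattini quotient of
$D$~\cite[Chapter 5, Theorem 1.4]{go80}, and so on its dual
$U:=\Hom(D,\langle\zeta\rangle)$. By Maschke's theorem,
$U=C_U(L)\times U_1\times\dots\times U_r$, where the $U_j$ are non-trivial
simple $\mathbb{F}_pL$-modules. Choose $1\neq\lambda_j\in U_j$ and set
$\lambda:=\lambda_1\cdots\lambda_r$.

Suppose $l\in L$ fixes $\lambda$. Then it fixes each $\lambda_j$. As $L$ is
abelian, $C_{U_j}(l)$ is a submodule of $U_j$, so it equals $U_j$. Thus $l$
acts trivially on $U$ and $l=1$. Finally, $\prod_{l\in L}\lambda\circ l$ is an
$L$-fixed element of $U_1\times\dots\times U_r$ and is therefore trivial.
\end{proof}

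\section{The algebra $\cO_\alpha(D\rtimes L)$ and its characters}
\label{sec:char}

Let $\alpha:L\times L\to\cO^\times$ be a normalised $2$-cocycle and set
\begin{align*}
A:=\cO_\alpha(D\rtimes L)=\bigoplus_{l\in L}\cO D\,u_l,\qquad
S:=\cO_\alpha L=\bigoplus_{l\in L}\cO u_l\subseteq A.
\end{align*}
Here $u_1=1$, $u_lu_m=\alpha(l,m)u_{lm}$ and $u_lxu_l^{-1}=l(x)$, for
$l,m\in L$ and $x\in D$. Let $\varepsilon:A\to S$ be the algebra homomorphism
given by $xu_l\mapsto u_l$. Its kernel $I$ is generated by the elements $x-1$,
for $x\in D$. Since $D$ is a normal $p$-subgroup of $D\rtimes L$, we have
$I\subseteq J(A)$. Since $p\nmid|L|$, the algebra $k\otimes_\cO S$ is
semisimple and $J(S)=J(\cO)S$.

For $\mu\in\Hom(D,\cO^\times)$, let $\rho_\mu$ be the character of
$V_\mu:=A\otimes_{\cO D}\cO_\mu$. This lattice is the direct sum of the lines
$\cO(u_l\otimes1)$, for $l\in L$. The group $D$ acts on the $l$th line through
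$\mu\circ l^{-1}$, and $u_m$ maps the $l$th line onto the $(ml)$th. Hence, for
$x\in D$,
\begin{align}\label{eq:rho}
\rho_\mu(xu_m)=
\begin{cases}
\sum_{l\in L}\mu(l(x))&\text{if }m=1,\\
0&\text{if }m\neq1.
\end{cases}
\end{align}
In particular, the trivial character of $D$ gives $\rho_1=t\circ\varepsilon$,
where $t$ is the character of the regular $S$-module:
\begin{align*}
t\Big(\sum_{l\in L}c_lu_l\Big)=|L|c_1.
\end{align*}
From now on we set $\fa:=(\zeta-1)^2\cO$.

\begin{lem}\label{lem:char}\leavevmode
\begin{enumerate}
\item If $\lambda$ is as in Lemma~\ref{lem:regular}, then
$K\otimes_\cO V_\lambda$ is simple and $\rho_\lambda(a)\equiv\rho_1(a)\pmod\fa$
for all $a\in A$.
\item Every simple $K\otimes_\cO A$-module of dimension $|L|$ is isomorphic to
$K\otimes_\cO V_\mu$, for some $\mu\in\Hom(D,\cO^\times)$.
\end{enumerate}
\end{lem}

\begin{proof}\leavevmode
\begin{enumerate}
\item The lines $K(u_l\otimes1)$ afford distinct characters of $D$, so any
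non-zero submodule contains one of them. The $u_m$ permute these lines
transitively, which proves simplicity.

By~(\ref{eq:rho}), we need only check the congruence for $a=x\in D$. Write
$\lambda(l(x))=1+\delta_l$, so that $\delta_l\in(\zeta-1)\cO$. Then
\begin{align*}
\rho_\lambda(x)-\rho_1(x)=\sum_{l\in L}\delta_l
\equiv\prod_{l\in L}(1+\delta_l)-1=0\pmod\fa.
\end{align*}
\item Let $W$ be such a module. Its restriction to $D$ is a direct sum of
simple modules of $p$-power dimension. As $p\nmid|L|$, one of these has
dimension one and affords some $\mu$. We obtain a non-zero homomorphism
$K\otimes_\cO V_\mu\to W$. It is surjective because $W$ is simple, and
bijective because the dimensions agree.\qedhere
\end{enumerate}
\end{proof}

The modulus $\fa$ is just strong enough for the following familiar fact, which
is the basis of Minkowski's lemma on matrices of finite order.

\begin{lem}\label{lem:roots}
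Two roots of unity of $p$-power order in $\cO$ that are congruent modulo $\fa$
are equal.
\end{lem}

\begin{proof}
Let $\omega$ be their quotient, so that $\omega-1\in\fa$. If $\omega\neq1$,
then $\zeta$ is a power of $\omega$ and so $\zeta-1\in(\zeta-1)^2\cO$. This is
impossible, as $\zeta-1$ is neither zero nor a unit.
\end{proof}

\section{Automorphisms of $\cO_\alpha(D\rtimes L)$}\label{sec:aut}

For $\sigma\in\Aut(A)$, let ${}_\sigma A$ be the bimodule $A$ with its left
action twisted by $\sigma$. The next lemma is standard.

\begin{lem}\label{lem:aut}
Every invertible $A$-$A$-bimodule $N$ is isomorphic to ${}_\sigma A$, for some
$\sigma\in\Aut(A)$.
\end{lem}

\begin{proof}
Let $X$ and $Y$ be simple $A$-modules, that is, simple $k\otimes_\cO S$-modules.
The rule $g\mapsto u_lgu_l^{-1}$ defines a linear action of the abelian group
$L$ on $\Hom_k(X,Y)$, so there is a common eigenvector $g\neq0$. The kernel and
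image of $g$ are submodules, so $g$ is bijective. Thus all simple $A$-modules
have the same dimension.

Consequently, all the indecomposable projective right $A$-modules occur in $A$
with the same multiplicity. The equivalence $-\otimes_AN$ permutes their
isomorphism classes, so $N\cong A$ as a right module. The left action on $N$
then gives an isomorphism $\sigma:A\to\End(N_A)\cong A$, and
$N\cong{}_\sigma A$.
\end{proof}

We come to the key step.

\begin{prop}\label{prop:scalar}
For each $\sigma\in\Aut(A)$ there is some $\theta\in\Hom(D,\cO^\times)$ such
that $\varepsilon(\sigma(x))=\theta(x)1$ for all $x\in D$.
\end{prop}

\begin{proof}
Set $f:=\varepsilon\circ\sigma:A\to S$. As $f$ is surjective and
$I\subseteq J(A)$, we have $f(I)\subseteq J(\cO)S$. Since $A=S\oplus I$,
Nakayama's lemma gives $f(S)=S$. So $f$ restricts to an automorphism of $S$,
and it therefore preserves the regular character:
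\begin{align}\label{eq:reg}
t(f(s))=t(s)\quad\text{for all }s\in S.
\end{align}

Take $\lambda$ as in Lemma~\ref{lem:regular}. By part (1) of
Lemma~\ref{lem:char}, $\rho_\lambda\circ\sigma$ is the character of a simple
$K\otimes_\cO A$-module of dimension $|L|$. By part (2), it equals $\rho_\mu$
for some $\mu$. The congruence in part (1) now gives
\begin{align}\label{eq:cong}
t(f(a))=\rho_1(\sigma(a))\equiv\rho_\lambda(\sigma(a))=\rho_\mu(a)\pmod\fa
\quad\text{for all }a\in A.
\end{align}

Let $x\in D$ and choose $s=\sum_{l}c_lu_l\in S$ with $f(s)=f(x)$. For
$1\neq m\in L$, we apply (\ref{eq:reg}), (\ref{eq:cong}) and (\ref{eq:rho}) to
get
\begin{align*}
|L|c_m=t(su_m^{-1})=t(f(su_m^{-1}))=t(f(xu_m^{-1}))
\equiv\rho_\mu(xu_m^{-1})=0\pmod\fa.
\end{align*}
As $|L|$ is a unit of $\cO$, this shows that $s\in c_1+\fa S$, and so
$f(x)\in c_1+\fa S$.

Since $f(x)^{|D|}=1$, left multiplication by $f(x)$ on $K\otimes_\cO S$ is
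diagonalisable, and its eigenvalues are roots of unity of $p$-power order. Let
$\omega$ be one of them, with eigenvector $v\in S\setminus J(\cO)S$. Then
$(\omega-c_1)v=(f(x)-c_1)v\in\fa S$, whence $\omega\equiv c_1\pmod\fa$. By
Lemma~\ref{lem:roots} there is only one eigenvalue, say $\theta(x)$, and so
$f(x)=\theta(x)1$. The map $\theta$ is multiplicative because $f$ is.
\end{proof}

\section{Weiss' condition and the proof of the theorem}\label{sec:main}

We quote two results. The first is due to K\"ulshammer~\cite[Theorem A]{ku85}
and Puig~\cite[Proposition 14.6]{pu88}; see~\cite[Theorem 6.14.1]{lin18} for
this formulation.

\begin{thm}\label{thm:source}
Let $b$ be a block of $\cO H$ with normal defect group $D$, and let $i\in b^D$
be a source idempotent. There exist a $p'$-subgroup $L\leq\Aut(D)$, isomorphic
to the inertial quotient of $b$, a $2$-cocycle $\alpha$ of $L$ with values in
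$\cO^\times$, and an algebra isomorphism $ibi\cong\cO_\alpha(D\rtimes L)$
sending $xi$ to $x$ for all $x\in D$.
\end{thm}

As for any source idempotent, $bi$ and $ib$ induce a Morita equivalence between
$b$ and $ibi$~\cite[\S6.4]{lin18}. The second result is Weiss'
theorem~\cite[Theorem 2]{we88}, which holds over our ring $\cO$
by~\cite[Theorem 1.2]{msz20}.

\begin{thm}\label{thm:weiss}
Let $P$ be a finite $p$-group, $Q\lhd P$ and $U$ an $\cO P$-lattice. If $U$ is
free as an $\cO Q$-module and the fixed points $U^Q$ form a permutation
$\cO(P/Q)$-module, then $U$ is a permutation $\cO P$-module.
\end{thm}

\begin{thm}\label{thm:main}
If $b$ has a normal defect group and an abelian inertial quotient, then
$\Pic(b)=\cL(b)$.
\end{thm}

\begin{proof}
Let $D$ be the defect group and $M$ an invertible $b$-$b$-bimodule. Note that
$M$ is indecomposable, as its endomorphism ring is the local ring $Z(b)$. If
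$D=1$, then $M$ is a projective $\cO(H\times H)$-module and has trivial source.
So we assume $D\neq1$, and use Theorem~\ref{thm:source} to identify $ibi$ with
an algebra $A$ as in \S\ref{sec:char}. Then $N:=iMi$ is an invertible
$A$-$A$-bimodule and $M\cong bi\otimes_AN\otimes_Aib$. By Lemma~\ref{lem:aut}
we may take $N={}_\sigma A$. Let $\theta$ be given by
Proposition~\ref{prop:scalar}.

Let $U$ be the $\cO(D\times D)$-lattice $A$ with the action
\begin{align*}
(x,y)a:=\theta(x)^{-1}\sigma(x)ay^{-1}.
\end{align*}
It is free over $Q:=1\times D$, and $U^Q=zA$, where $z:=\sum_{y\in D}y$ is
central in $A$. Since $Iz=0$ and $\sigma(x)-\theta(x)\in I$, we have
$\sigma(x)z=\theta(x)z$ for all $x\in D$. So $D\times D$ acts trivially on
$U^Q$, and $U$ is a permutation module by Theorem~\ref{thm:weiss}. As an
$\cO(D\times D)$-module, $N$ is the tensor product of $U$ with the linear
character $(x,y)\mapsto\theta(x)$. Hence $N$ is a direct sum of modules
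$\cO_\eta{\uparrow}_R^{D\times D}$, where $R\leq D\times D$ and $\eta$ is the
restriction of this character to $R$.

The return from $N$ to $M$ is routine. The multiplication map
$A\otimes_{\cO D}A\to A$ is split by the bimodule homomorphism
$a\mapsto|L|^{-1}\sum_{l\in L}au_l\otimes u_l^{-1}$. So $N$ is a direct summand
of $A\otimes_{\cO D}N\otimes_{\cO D}A$, and $M$ is a direct summand of
$bi\otimes_{\cO D}N\otimes_{\cO D}ib$. As $i$ commutes with $D$, the latter is
a direct summand of
\begin{align*}
\cO H\otimes_{\cO D}N\otimes_{\cO D}\cO H\cong
N{\uparrow}_{D\times D}^{H\times H}.
\end{align*}
By the Krull--Schmidt theorem, $M$ is a direct summand of some
$\cO_\eta{\uparrow}_R^{H\times H}$.

Let $P$ be a vertex of $M$ and $W$ an $\cO P$-source. By the Mackey formula,
$W$ is a direct summand of a module induced to $P$ from a restriction of a
conjugate of $\cO_\eta$. Since $W$ has vertex $P$, the subgroup from which we
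induce is $P$ itself. So $W$ has rank one.
\end{proof}

The same proof yields the following, which
contains~\cite[Proposition 4.3]{bkl20} and, for abelian $D$, is a consequence
of~\cite[Corollary 6.4]{li21}.

\begin{cor}
Let $b$ have normal defect group $D$ and abelian inertial quotient
$L\leq\Aut(D)$. If $[D,L]=D$, then $\Pic(b)=\cT(b)$.
\end{cor}

\begin{proof}
We keep the notation of the previous proof. Applying $\varepsilon\circ\sigma$
to $u_lxu_l^{-1}=l(x)$ shows that $\theta(l(x))=\theta(x)$, for all $l\in L$
and $x\in D$. So $\theta$ is trivial on $[D,L]=D$. Hence $\eta$ is trivial, and
so is the source $W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bkl20} R.~Boltje, R.~Kessar and M.~Linckelmann, \emph{On Picard groups
of blocks of finite groups}, J. Algebra \textbf{558} (2020), 70--101.

\bibitem{el20} C.~W.~Eaton and M.~Livesey, \emph{Some examples of Picard groups
of blocks}, J. Algebra \textbf{558} (2020), 350--370.

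\bibitem{go80} D.~Gorenstein, \emph{Finite groups}, Chelsea, New York, 1980.

\bibitem{ku85} B.~K\"ulshammer, \emph{Crossed products and blocks with normal
defect groups}, Comm. Algebra \textbf{13} (1985), 147--168.

\bibitem{lin18} M.~Linckelmann, \emph{The block theory of finite group algebras,
Volume II}, London Math. Soc. Student Texts \textbf{92}, Cambridge University
Press, 2018.

\bibitem{li21} M.~Livesey, \emph{On Picard groups of blocks with normal defect
groups}, J. Algebra \textbf{566} (2021), 94--118. Numbering as in
arXiv:1907.12167.

\bibitem{lm20b} M.~Livesey and C.~Marchi, \emph{On Picent for blocks with normal
defect group}, arXiv:2002.10571.

\bibitem{lm20} M.~Livesey and C.~Marchi, \emph{Picard groups for blocks with
normal defect groups and linear source bimodules}, arXiv:2008.05857.

\bibitem{msz20} J.~W.~MacQuarrie, P.~Symonds and P.~A.~Zalesskii,
\emph{Infinitely generated pseudocompact modules for finite groups and Weiss'
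Theorem}, Adv. Math. \textbf{361} (2020), 106925.

\bibitem{pu88} L.~Puig, \emph{Pointed groups and construction of modules},
J. Algebra \textbf{116} (1988), 7--129.

\bibitem{we88} A.~Weiss, \emph{Rigidity of $p$-adic $p$-torsion}, Ann. of Math.
\textbf{127} (1988), 317--332.

\end{thebibliography}

\end{document}
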